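# Which frequencies determine the wave front set?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The wave front set of a distribution is known to be determined by the values, on a lattice, of the Fourier transforms of its localizations. We characterize all sets of frequencies with this property, in every dimension, for the smooth, Gevrey, quasianalytic and analytic wave front sets. A separated set has the property if and only if it has positive lower density at a scale that depends on the class: $\log|\xi|$ for smoothness, $|\xi|^{1/s}$ for Gevrey order $s$, and $|\xi|$ for analyticity. The density must be at least the volume of the window in which one localizes. This condition is also sufficient for separated sets and intervals on the line, and, after an arbitrarily small random perturbation of the set, for all windows in all dimensions. We also find the exact proportion of Fourier coefficients that may be discarded, both in the worst case and at random.

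## 1. Introduction

### 1.1. The problem

We write $\hat u(\xi)=\langle u,e^{-2\pi i x\cdot\xi}\rangle$. The symbol $*$ denotes a regularity class. Either $*=\infty$, or $*=L$, where, as in [Hö, §8.4], $L=(L_p)$ is a nondecreasing sequence with
$$L_0=1,\qquad p\le L_p,\qquad L_{p+1}\le C_0L_p .$$
The choice $L_p=(p+1)^s$ gives the Gevrey class of order $s\ge1$, and $s=1$ is the analytic class.

Let $\Lambda\subset\mathbb R^d$, let $U\subset\mathbb R^d$ be a nonempty open set (the *window*), and let $u\in\mathcal D'(U)$. A point $(x_0,\xi_0)\in U\times(\mathbb R^d\setminus0)$ lies outside $WF^\Lambda_*(u)$ if there is an open cone $\Gamma\ni\xi_0$ with the following property.

* For $*=\infty$: there is $\varphi\in C_c^\infty(U)$ with $\varphi(x_0)\ne0$ such that $\widehat{\varphi u}$ decreases rapidly on $\Lambda\cap\Gamma$.
* For $*=L$: there is a bounded sequence $(u_p)$ in $\mathcal E'(U)$, equal to $u$ on a fixed neighbourhood of $x_0$, such that
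$$|\lambda|^p|\hat u_p(\lambda)|\le C(CL_p)^p\qquad(\lambda\in\Lambda\cap\Gamma,\ p\ge1).\tag{1.1}$$

For $\Lambda=\mathbb R^d$ this is Hörmander's wave front set $WF_*(u)$. In general $WF^\Lambda_*(u)\subset WF_*(u)$. We say that **$\Lambda$ determines $WF_*$ on $U$** if equality holds for every $u\in\mathcal D'(U)$.

### 1.2. Previous results

Ruzhansky and Turunen [RT] proved that $\mathbb Z^d$ determines $WF_\infty$. Lattice versions for Fourier–Lebesgue and Sobolev regularity are in [JPTT, MPSV]. Debrouwere and Vindas [DV] proved that every lattice determines the Fourier–Lebesgue, quasianalytic and analytic wave front sets. Their window moves with $x_0$, which makes no difference to whether some window exists. More recently, Boiti, Jornet and Oliaro [BJO] treated perturbations of lattice frames for the Gabor wave front set, and they list the characterization problem in that setting as open. To my knowledge, no characterization of the determining sets was known for Hörmander's wave front sets.

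Two classical theories are related. The first concerns *stable* sampling of band-limited functions. There, uniform density is decisive on an interval (Beurling [Beu]). In general the density must be at least the measure of the spectrum (Landau [La]), and special sets attain this rate for all compact spectra [OU, MM]. Poisson processes and natural jittered lattices almost surely fail to be stable sampling sets [BG].

The second concerns gap and uniqueness theorems. These include the Fabry–Pólya theorem [Pó, Er], Kahane's work on lacunary series [Ka], and theorems on entire functions of several variables restricted to discrete real sets [Ber, LR]. For $d=1$ and the analytic class, Theorems B(3) and C below are close to the Fabry–Pólya theorem, and I claim no novelty for that case.

### 1.3. Results

Let $Q(\xi,R)$ be the closed axis-parallel cube with centre $\xi$ and side $R$. For $*=L$ put $N(t)=\max_{p\ge0}p\log(t/L_p)$.

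**Definition.** A sequence of pairs $(t_j,R_j)$ of positive numbers with $t_j\to\infty$ is *large* if

* for $*=\infty$: $R_j/\log t_j\to\infty$;
* for $*=L$: there is $a>0$ with $\displaystyle\sup_{0<b<a}\ \limsup_{j\to\infty}\frac{N(at_j)-N(bt_j)}{R_j}<\infty$.

A sequence of cubes $Q_j=Q(\xi_j,R_j)$ is *large* if $R_j\le|\xi_j|_\infty$ and $(|\xi_j|,R_j)$ is large. We set
$$D_*(\Lambda)=\inf_{(Q_j)\text{ large}}\ \liminf_{j\to\infty}\frac{\#(\Lambda\cap Q_j)}{|Q_j|}.$$

For Gevrey order $s\ge1$, large means $\liminf R_j/t_j^{1/s}>0$. In the main cases the density is therefore explicit (see §2):
$$D_\infty=\lim_{A\to\infty}\liminf_{\xi\to\infty}\frac{\#(\Lambda\cap Q(\xi,A\log|\xi|))}{(A\log|\xi|)^d},\qquad D_{G^s}=\lim_{A\to0}\liminf_{\xi\to\infty}\frac{\#(\Lambda\cap Q(\xi,A|\xi|^{1/s}))}{(A|\xi|^{1/s})^d}.\tag{1.2}$$

For compact $K$, let $\mathcal T(K,R)$ be the span of the functions $\xi\mapsto e^{-2\pi ix\cdot\xi}$ with $x\in K\cap R^{-1}\mathbb Z^d$. We write $\|\cdot\|$ for the supremum norm on $\mathbb R^d$.

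**Theorem A (arbitrary sets).** *For any $\Lambda$, $U$ and $*$, the following are equivalent.*

1. *$\Lambda$ determines $WF_*$ on $U$.*
2. *Every $u\in\mathcal D'(U)$ with $WF_*^\Lambda(u)=\emptyset$ has $WF_*(u)=\emptyset$.*
3. *For every compact $K\subset U$, every large sequence of cubes $Q_j$ with sides $R_j$, and every $\gamma>0$, we have for all sufficiently large $j$*
$$\|P\|\le e^{\gamma R_j}\sup_{\Lambda\cap Q_j}|P|\qquad(P\in\mathcal T(K,R_j)).$$

**Theorem B (density).**

1. *If $\Lambda$ determines $WF_*$ on $U$, then $D_*(\Lambda)\ge|U|$.*
2. *If the points of $\Lambda$ are at mutual distance at least $\rho>0$, then $\Lambda$ determines $WF_*$ on every open axis-parallel cube of side at most $c_d\,\rho^{d-1}D_*(\Lambda)$. Here $c_d>0$ depends only on $d$.*
3. *A separated set $\Lambda\subset\mathbb R$ determines $WF_*$ on an interval $U$ if and only if $|U|\le D_*(\Lambda)$.*

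*In particular, a separated set $\Lambda\subset\mathbb R^d$ determines $WF_*$ on some window if and only if $D_*(\Lambda)>0$.*

The side length in (2) is optimal up to $c_d$. Indeed, the Fourier transform of $\delta_x-\delta_{x+e_d/h}$ vanishes on $\rho\mathbb Z^{d-1}\times h\mathbb Z$, where $h\ge\rho$.

**Theorem C (discarding Fourier coefficients).** *Let $U$ be an open axis-parallel box with sides $a_1,\dots,a_d\in(0,1]$. Every $\Lambda\subset\mathbb Z^d$ with*
$$D_*(\Lambda)\ge1-\prod_{i=1}^d(1-a_i)$$
*determines $WF_*$ on $U$. The constant cannot be lowered.*

So for $d\ge2$ the necessary condition $D_*(\Lambda)\ge|U|$ is not sufficient. The next theorem shows that it is sufficient generically, whatever the shape of the window.

**Theorem D (random sets).** *Each of the following holds almost surely, simultaneously for all classes $*$ and all windows $U$.*

1. *Let $\Lambda_0$ be separated and $h>0$. Form $\Lambda$ by replacing each $\lambda\in\Lambda_0$, independently, by a uniform random point of the ball $B(\lambda,h)$. Then $\Lambda$ determines $WF_*$ on $U$ if and only if $|U|\le D_*(\Lambda_0)$.*
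2. *A Poisson process of intensity $\theta$ determines $WF_*$ on $U$ if and only if $|U|\le\theta$.*
3. *Keep each point of $\mathbb Z^d$ independently with probability $\theta\in(0,1)$. The resulting set determines $WF_*$ on $U$ if and only if $|U|\le\theta$ and the integer translates of $U$ are disjoint.*

We work with distributions throughout. The ultradistributions and the Fourier–Lebesgue and Beurling-type classes of [DV] are not treated.

### 1.4. Examples

*The classes are strictly ordered.* By Theorem A and (2.1) below, a set that determines $WF_\infty$ determines every $WF_L$. Likewise, a set that determines some $WF_L$ determines the analytic wave front set. Now remove from $\mathbb Z^d$ the cubes $Q(4^je_1,\sigma_j)$, where $\sigma_j\le4^j/2$. By Theorems B and C, the remaining set determines $WF_\infty$ on the unit cube if and only if $\sigma_j=O(j)$. It determines the Gevrey wave front set of order $s$ there if and only if $\sigma_j=o(4^{j/s})$.

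*One frequency per rational ray suffices.* For $d\ge2$ the primitive vectors of $\mathbb Z^d$ have $D_*=1/\zeta(d)$. To see this, sieve a large cube $Q(\xi,R)$. A prime $p\le R+1$ removes at most $(3R/p)^d$ points, and a larger prime removes at most one. Some coordinate does not vanish on the cube, and its integer values have $O(R\log|\xi|)=o(R^2)$ prime factors in total. So the larger primes are negligible. Thus the primitive vectors determine every $WF_*$ on a small cube, although they have arbitrarily large holes.

*A gap theorem.* Suppose the Fourier coefficients of $u\in\mathcal D'(\mathbb T^d)$ vanish on $\Lambda\subset\mathbb Z^d$, where $D_*(\Lambda)\ge1-b_1\cdots b_d$ and $0\le b_i<1$. If $u$ is of class $*$ near each slab $\{0\le x_i\le b_i\}$, then it is of class $*$ everywhere. Indeed, cutoffs as in (2.2) that equal $1$ near the singular support show that $WF^\Lambda_*(u)$ is empty on $\prod(b_i,1)$, and Theorem C applies.

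## 2. Preliminaries

**Large sequences.** The function $N$ is nondecreasing, and
$$e^{-N(t)}=\min_{p}(L_p/t)^p,\qquad 0\le N(t)\le t,\qquad N(C_0^2t)\ge N(t)+\log t.\tag{2.1}$$
The last inequality follows from $L_{p+1}^{p+1}\le C_0^{2p+1}L_p^p$. These facts give the following for every class.

* **(L1)** A large sequence satisfies $R_j/\log t_j\to\infty$.
* **(L2)** A large sequence stays large if we pass to a subsequence, multiply $t_j$ and $R_j$ by factors bounded away from $0$ and $\infty$, or replace $R_j$ by $\min(R_j,\varepsilon t_j)$.

To verify (1.2), let $\nu(A)$ denote the lower limit there. For $*=\infty$, large cubes can be filled, up to a fraction $o(1)$, by disjoint cubes $Q(\eta,A\log|\eta|)$. Hence $D_\infty\ge\nu(A)$ for each $A$, and a diagonal choice gives $D_\infty\le\liminf_{A\to\infty}\nu(A)$. In the Gevrey case $N(t)\sim(s/e)t^{1/s}$. For small $A$ the cubes $Q(\eta,A|\eta|^{1/s})$ are then large, and they fill the cubes of any given large sequence up to a fraction that tends to $0$ with $A$.

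**Cutoffs.** Let $K$ be a compact subset of an open set $V$. There are $\chi_p\in C_c^\infty(V)$, supported in a fixed compact set and equal to $1$ on a fixed neighbourhood of $K$, with
$$|\partial^{\alpha+\beta}\chi_p|\le C_\beta(Cp)^{|\alpha|}\qquad(|\alpha|\le p).\tag{2.2}$$
These are the Ehrenpreis cutoffs [Hö, Theorem 1.4.2], convolved with a fixed mollifier.

**Band-limited functions.** Let $B_K$ be the space of bounded functions $\hat f$ with $\operatorname{supp}f\subset K$. Put $K_\delta=K+[-\delta,\delta]^d$. Counting lattice points gives
$$\limsup_{R\to\infty}R^{-d}\dim\mathcal T(K,R)\le|K|,\qquad \dim\mathcal T(K_\delta,R)\ge|K|R^d\quad(R\ge1/\delta).\tag{2.3}$$
For $\delta R\ge2$, choose an even integer $n\in[\delta R,2\delta R]$ and set
$$\psi_{\delta,R}(\xi)=\prod_{i=1}^d\Big(\frac{\sin(2\pi\delta\xi_i/n)}{2\pi\delta\xi_i/n}\Big)^n .$$
This is the Fourier transform of a probability measure on $[-\delta,\delta]^d$. Multiplication by any translate of it maps $B_K$ into $B_{K_\delta}$. Moreover,
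$$0\le\psi_{\delta,R}\le1=\psi_{\delta,R}(0),\qquad \psi_{\delta,R}(\xi)\le\Big(\frac{R}{e|\xi|_\infty}\Big)^{\delta R}\quad(|\xi|_\infty\ge R).\tag{2.4}$$

The first lemma is a form of Levitan's classical periodization.

**Lemma 1.** *Let $0<\delta<1$ and $c=\delta^2/5$. Let $r$ be sufficiently large in terms of $\delta$ and $d$. Let $Q=Q(\eta,r)$ and $F\in B_K$ with $\|F\|\le1$.*

*(a) There is $P\in\mathcal T(K_\delta,(1+\delta)r)$ with $\|P\|\le1$ and $|P-F|\le e^{-2cr}$ on $Q$.*

*(b) There is $P\in\mathcal T(K_\delta,r)$ with $|P|\le|F|+e^{-2cr}$ on $Q$ and $|P(\eta)-F(\eta)|\le e^{-2cr}$.*

*Proof.* If $H\in B_{K_\delta}$ is $O(|\xi|^{-d-1})$, then $\sum_{k\in\mathbb Z^d}H(\cdot+\ell k)\in\mathcal T(K_\delta,\ell)$ by Poisson summation.

(a) Put $\ell=(1+\delta)r$, $\psi=\psi_{\delta,\delta r/2}$ and $w=(1_{Q(\eta,\ell)}*\psi)/\int\psi$. Then $w\ge0$ and $\sum_kw(\cdot+\ell k)=1$. Since $|\nabla\psi|\le2\pi\sqrt d$, the integral $\int\psi$ is bounded below. So (2.4) gives $1-w\le Cr^de^{-\delta^2r/2}$ on $Q$. The periodization $P$ of $wF$ satisfies $\|P\|\le1$ and $|P-F|\le2(1-w)$.

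(b) Periodize $F\psi_{\delta,r/2}(\cdot-\eta)$ with $\ell=r$. On $Q$, the term with index $k\ne0$ is at most $(e|k|_\infty)^{-\delta r/2}$ in modulus. ∎

The second lemma says that, near its maximum, a band-limited function cannot decay exponentially at every scale in a long range.

**Lemma 2 (flatness).** *Given $K$ and $\varepsilon>0$, there is $\beta>0$ with the following property. If $F\in B_K$, $\|F\|=|F(\eta)|=1$ and $T>0$, then for some $r\in[\beta T,T]$*
$$|\{\xi\in Q(\eta,r):|F(\xi)|<e^{-\varepsilon r}\}|\le\varepsilon r^d .$$

*Proof.* Take $\eta=0$. For a unit vector $\omega$ let $h(z)=F(z\omega)\overline{F(\bar z\omega)}$. This entire function has exponential type at most some $\sigma=\sigma(K)$, and $0\le h\le1=h(0)$ on $\mathbb R$. In particular $h'(0)=0$. The Poisson inequality in the upper half-plane reads
$$\log|h(iy)|\le\sigma y+\frac y\pi\int_{\mathbb R}\frac{\log h(t)}{t^2+y^2}\,dt .$$
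The left side is $O(y^2)$. Dividing by $y$ and letting $y\downarrow0$ gives $\int -\log h(t)\,t^{-2}dt\le\pi\sigma$. Integrating over $\omega$, we obtain
$$I:=\int_{\mathbb R^d}\frac{-\log|F(\xi)|}{|\xi|^{d+1}}\,d\xi\le C_K .$$
If the conclusion fails at $r$, then $\int_{Q(0,r)}-\log|F|\ge\varepsilon^2r^{d+1}$. Suppose it fails on all of $[\beta T,T]$. Multiplying by $r^{-d-2}$ and integrating in $r$ gives $\varepsilon^2\log(1/\beta)\le C_dI$. This is false for small $\beta$. ∎

## 3. The obstruction

Fix $\Lambda$ and $*$. A compact set $K$ **carries a ghost** if there are $F_j\in B_K$, points $\xi_j$ and numbers $T_j$ such that $(|\xi_j|,T_j)$ is large and
$$\|F_j\|=|F_j(\xi_j)|=1,\qquad |F_j|\le e^{-T_j}\ \text{ on }\Lambda .$$
By (L2) we may always assume $T_j\le|\xi_j|_\infty/2$.

To produce a ghost it suffices to find $H_j\in B_K$ and $\eta_j$ with $H_j(\eta_j)\neq0$, with $(|\eta_j|,T_j)$ large, and with
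$$|H_j|\le e^{-T_j}|H_j(\eta_j)|\quad\text{on }\ \Lambda\cup\{\xi:|\xi-\eta_j|\ge|\eta_j|/2\}.\tag{3.1}$$
Indeed, $|H_j|$ then attains its maximum within distance $|\eta_j|/2$ of $\eta_j$, and we take $F_j=H_j/\|H_j\|$.

**Proposition 3.** *(a) If no compact subset of $U$ carries a ghost, then $\Lambda$ determines $WF_*$ on $U$.*

*(b) If some compact $K\subset U$ carries a ghost, there is $u\in\mathcal D'(U)$ with $WF^\Lambda_*(u)=\emptyset\ne WF_*(u)$.*

*Proof of (a).* Let $(x_0,\xi_0)\notin WF_*^\Lambda(u)$, with cone $\Gamma$. Let $f$ denote $\varphi u$ or any of the $u_p$. These distributions are supported in one compact set $K\subset U$ and satisfy $|\hat f(\xi)|\le C(1+|\xi|)^M$ uniformly. Choose $\delta$ with $K_\delta\subset U$. Choose an open cone $\Gamma'\ni\xi_0$ and $\varepsilon\in(0,\frac12)$ such that $B(\eta,\varepsilon|\eta|)\subset\Gamma$ for all $\eta\in\Gamma'$.

For large $\eta\in\Gamma'$ put $H=\hat f\,\psi_{\delta,R}(\cdot-\eta)$, where $R=\varepsilon|\eta|/\sqrt d$. Then $H\in B_{K_\delta}$ and $H(\eta)=\hat f(\eta)$. By (2.4), $|H|\le e^{-\gamma|\eta|}$ outside $B(\eta,\varepsilon|\eta|)$, for a fixed $\gamma>0$. Hence on $\Lambda\cup\{|\xi-\eta|\ge|\eta|/2\}$,
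$$|H|\le e^{-\gamma|\eta|}+\sup\{|\hat f(\lambda)|:\lambda\in\Lambda\cap\Gamma,\ |\lambda|\ge|\eta|/2\}.\tag{3.2}$$

Let $*=\infty$. The right side of (3.2) decreases rapidly in $\eta$. If $|\hat f(\eta_j)|\ge|\eta_j|^{-k}$ for a fixed $k$ and a sequence $\eta_j\to\infty$ in $\Gamma'$, then (3.1) gives a ghost. So $\hat f$ decreases rapidly in $\Gamma'$, as required.

Let $*=L$. For large $t$, let $f_t=u_p$, where $p$ attains the maximum defining $N(t/(4C))$ and $C$ is the constant in (1.1). For $f=f_t$ and $t/2\le|\eta|\le2t$, the right side of (3.2) is at most $C'e^{-N(at)}$, with fixed $a,C'>0$. We claim that there is $b>0$ such that, for all large $t$,
$$|\hat f_t(\eta)|\le e^{-N(bt)}\qquad(\eta\in\Gamma',\ t/2\le|\eta|\le2t).\tag{3.3}$$
Otherwise (3.3) fails with $b=1/j$ at some $t_j\ge j$ and some $\eta_j$. Then (3.1) holds with
$$T_j=N(at_j)-N(t_j/j)-\log C'.$$
By (2.1), $T_j\to\infty$. For each fixed $b<a$ we therefore have $\limsup(N(at_j)-N(bt_j))/T_j\le1$. So $K_\delta$ carries a ghost, which proves the claim.

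Take cutoffs (2.2) equal to $1$ near $x_0$ and supported in the neighbourhood on which all $u_p$ equal $u$. Let $\xi$ lie in a smaller cone about $\xi_0$, so that $B(\xi,\varepsilon'|\xi|)\subset\Gamma'$ for a fixed $\varepsilon'\in(0,\frac12)$. Put $t=|\xi|$. We have $\widehat{\chi_pu}=\hat\chi_p*\hat f_t$, the norms $\|\hat\chi_p\|_{L^1}$ are bounded, and
$$|\hat\chi_p(\zeta)|\le C(Cp/|\zeta|)^p(1+|\zeta|)^{-M-d-1}.$$
Splitting the convolution at $|\zeta|=\varepsilon't$ gives, for large $t$,
$$|\widehat{\chi_pu}(\xi)|\le Ce^{-N(bt)}+C\Big(\frac{Cp}{\varepsilon't}\Big)^p\le C''\Big(\frac{C''L_p}{t}\Big)^p .$$
For bounded $t$ the estimate is trivial. Hence $(x_0,\xi_0)\notin WF_L(u)$.

*Proof of (b).* Put $t_j=|\xi_j|$. Passing to a subsequence, assume $t_{j+1}\ge4t_j\ge4$. We first choose amplitudes $A_j$. For $*=\infty$ let $A_j=1$.

For $*=L$, pass to a subsequence along which
$$h_k=\lim_j\frac{N(at_j)-N(at_j/k)}{T_j}$$
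exists for every $k\in\mathbb N$. The sequence $(h_k)$ is nondecreasing and bounded, so there is $k_0$ with $h_k-h_{k_0}<1$ for all $k$. Put $a_0=a/k_0$. Along a further subsequence, $N(a_0t_j)-N(t_j/j)\le T_j$. Let $A_j=e^{-N(t_j/j)}$, so that
$$A_j\ge e^{-t_j/j},\qquad A_je^{-T_j}\le e^{-N(a_0t_j)}.$$

In both cases define
$$g_j(\xi)=e^{-\pi|\xi-\xi_j|^2/t_j},\qquad G=\sum_jA_jF_jg_j .$$
The balls $B(\xi_j,t_j/2)$ are disjoint, and outside the $j$-th ball $g_j(\xi)\le e^{-\pi(|\xi|+t_j)/10}$. So, up to an error $O(e^{-|\xi|/4})$, $G$ equals its $j$-th term on the $j$-th ball and vanishes off the balls. Consequently $G$ is bounded, and:

(i) on $\Lambda$, $G$ decreases rapidly if $*=\infty$, and $|G(\lambda)|\le Ce^{-N(a_1|\lambda|)}$ for some $a_1>0$ if $*=L$;

(ii) $|G(\xi_j)|\ge A_j/2$ for large $j$. Since $N(bt_j)-N(t_j/j)\to\infty$ for each $b>0$, no bound of type (i) holds on all of $\mathbb R^d$.

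Let $v\in\mathcal S'$ have Fourier transform $G$, and write $F_j=\hat f_j$. Then $v=\sum A_jv_j$, where
$$v_j(z)=t_j^{d/2}\big\langle f_j(y),\,e^{2\pi i(z-y)\cdot\xi_j-\pi t_j(z-y)\cdot(z-y)}\big\rangle .$$
Fix $\delta$ with $K_{3\delta}\subset U$. Since $\|F_j\|=1$, we have $|\langle f_j,\phi\rangle|\le C\|\phi\|_{C^{d+1}(K_\delta)}$ uniformly in $j$. For $x\notin K_{2\delta}$ and $y\in K_\delta$, the distance $|x-y|$ is at least a fixed multiple of $1+|x|$. So there are $\sigma,\gamma>0$ with
$$|v_j(x+ix')|\le Ce^{-\gamma t_j(1+|x|)^2}\qquad(x\notin K_{2\delta},\ |x'|\le\sigma).$$
Summing and applying Cauchy's estimates gives $|\partial^\alpha v(x)|\le C^{|\alpha|+1}\alpha!\,e^{-|x|}$ for $x\notin K_{3\delta}$.

Given $x_0\in U$, take $\chi_p\in C_c^\infty(U)$ as in (2.2), equal to $1$ near $K_{3\delta}\cup\{x_0\}$. Each $(1-\chi_p)v$ is a Schwartz function, and Leibniz's rule gives
$$|\xi|^p\,|G(\xi)-\widehat{\chi_pv}(\xi)|\le C(Cp)^p .$$
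Let $u=v|_U$. By (i), $WF_*^\Lambda(u)=\emptyset$. If $WF_*(u)$ were empty, then $u$ would be of class $*$ on $U$ [Hö, §8.1 and Theorem 8.4.5]. By Leibniz's rule again, $\widehat{\chi_pv}$ would decrease rapidly, respectively satisfy (1.1), on all of $\mathbb R^d$. Then $G$ would satisfy a bound of type (i) everywhere, contrary to (ii). ∎

## 4. Proof of Theorems A and B(1)

By Proposition 3, statements (1) and (2) of Theorem A are each equivalent to the absence of ghosts in $U$. We show the same for (3).

Suppose $K\subset U$ carries a ghost, and take $\delta<1$ with $K_\delta\subset U$. Apply Lemma 1(b) on $Q_j=Q(\xi_j,T_j)$. It gives $P_j\in\mathcal T(K_\delta,T_j)$ with $\|P_j\|\ge\frac12$ and $|P_j|\le2e^{-2cT_j}$ on $\Lambda\cap Q_j$. So (3) fails.

Conversely, suppose (3) fails. Along a subsequence there are $P_j\in\mathcal T(K,R_j)$ with $\|P_j\|=1$ and $|P_j|\le e^{-\gamma R_j}$ on $\Lambda\cap Q_j$. By periodicity, $|P_j(\zeta_j)|=1$ for some $\zeta_j\in Q_j$. Choose $\delta\le\gamma$ with $K_\delta\subset U$, and choose $\varepsilon<\min(4^{-d},\delta/(16d))$. Lemma 2, applied at $\zeta_j$ with $T=R_j$, gives $r_j\in[\beta R_j,R_j]$.

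The intersection $Q(\zeta_j,r_j)\cap Q_j$ contains a cube of side $r_j/2$. The concentric cube of side $r_j/4$ has volume greater than $\varepsilon r_j^d$. It therefore contains a point $\eta_j$ with $|P_j(\eta_j)|\ge e^{-\varepsilon r_j}$, and $Q(\eta_j,r_j/4)\subset Q_j$. Put
$$s_j=\frac{r_j}{8d},\qquad H_j=P_j\,\psi_{\delta,s_j}(\cdot-\eta_j).$$
Then $|H_j|\le e^{-\delta s_j}$ on $\Lambda\cup\{|\xi-\eta_j|_\infty\ge s_j\}$, while $|H_j(\eta_j)|\ge e^{-\delta s_j/2}$. Since $|\eta_j|\ge R_j/2$, condition (3.1) holds with $T_j=\delta s_j/2$. By (L2), $K_\delta$ carries a ghost. This proves Theorem A.

For Theorem B(1), let $K_\delta\subset U$ and let $(Q_j)$ be large. By (3), restriction to $\Lambda\cap Q_j$ is injective on $\mathcal T(K_\delta,R_j)$ for large $j$. By (2.3), $\#(\Lambda\cap Q_j)\ge|K|R_j^d$. Now let $K$ exhaust $U$. ∎

## 5. Separated sets

Fix a compact set $K$, $\delta\in(0,1)$, $c=\delta^2/5$ and $\varepsilon\in(0,c/2)$. Call a cube $Q$ of side $r$ **bad** for $\Lambda$ if there is $P\in\mathcal T(K_\delta,(1+\delta)r)$ with
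$$\|P\|\le1,\qquad |P|\le e^{-cr}\text{ on }\Lambda\cap Q,\qquad |\{\xi\in Q:|P(\xi)|<e^{-\varepsilon r}\}|\le\varepsilon r^d.\tag{5.1}$$
An *integer cube* is a cube with centre in $\mathbb Z^d$ and integer side.

**Lemma 4.** *If $K$ carries a ghost, then for all such $\delta$ and $\varepsilon$ there is a large sequence of bad integer cubes.*

*Proof.* Apply Lemma 2 to $F_j$ with $\varepsilon/2$ and $T=T_j$. This gives a cube $Q(\xi_j,r_j')$ with $\beta T_j\le r_j'\le T_j$. It contains an integer cube $Q_j$ of side $r_j\ge r'_j-2$, and $(Q_j)$ is large by (L2). For large $j$, the approximation to $F_j$ on $Q_j$ given by Lemma 1(a) satisfies (5.1). ∎

*Proof of Theorem B(2) and B(3).* Let $\Lambda$ be $\rho$-separated, and suppose a closed cube $K$ of side $a$ carries a ghost. We prove
$$D_*(\Lambda)\le C_d\,a\rho^{1-d},\qquad\text{with } C_1=1.\tag{5.2}$$
Together with Proposition 3(a) and Theorem B(1), this gives both statements.

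Let $Q$ be a bad cube of side $r$, with $P$ as in (5.1). Put $\tau=e^{-cr/2}$ and
$$S(\zeta)=P(\zeta)\overline{P(\bar\zeta)}-\tau^2 .$$
Then $S<0$ on $\Lambda\cap Q$, and $|\{S\le0\}\cap Q|\le\varepsilon r^d$. In particular $S$ is a nonzero trigonometric polynomial. It has period $(1+\delta)r$ and degree at most $n=(a+2\delta)(1+\delta)r$ in each variable.

Let $d=1$. Between consecutive points of $\Lambda\cap Q$, either $S\le0$ throughout, or $S$ has at least two zeros. The first case occurs at most $\varepsilon r/\rho$ times. The second occurs at most $n$ times, since $S$ has at most $2n$ zeros in a period. So $\#(\Lambda\cap Q)\le1+\varepsilon r/\rho+n$.

Let $d\ge2$. We count by the volume of a complex zero set, an idea used by Berndtsson [Ber]. Discard the $O(r^{d-1})$ points of $\Lambda$ within distance $\rho$ of $\partial Q$. Among the remaining points $\lambda$, at most $C_d\varepsilon(r/\rho)^d$ have $S<0$ throughout the real ball $B(\lambda,\rho/4)$. For each of the others, say $M$ in number, that ball contains a zero of $S$. The complex balls of radius $\rho/4$ about these zeros are disjoint and lie in $W=Q+i[-\rho/4,\rho/4]^d$.

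We use two standard facts about the hypersurface $Z=\{S=0\}\subset\mathbb C^d$; see [Ch, §§13–15].

* (Lelong.) Its $(2d-2)$-volume in a ball of radius $s$ centred on $Z$ is at least $\pi^{d-1}s^{2d-2}/(d-1)!$.
* (Wirtinger.) The volume of a Borel subset of $Z$ is the sum of the volumes of its projections to the $d$ coordinate hyperplanes, counted with multiplicity.

On almost every complex line parallel to a coordinate axis, $S$ is not identically zero, and so has at most $2n$ zeros in $W$. Therefore
$$M\,\frac{\pi^{d-1}(\rho/4)^{2d-2}}{(d-1)!}\le\operatorname{vol}(Z\cap W)\le2dn\,(r\rho/2)^{d-1}.$$
It follows that
$$\#(\Lambda\cap Q)\le O(r^{d-1})+C_d\,\varepsilon(r/\rho)^d+C_d\,n(r/\rho)^{d-1}.$$

In both cases, apply the bound to the cubes of Lemma 4 and divide by $r^d$. Letting $\varepsilon\to0$ and then $\delta\to0$ gives (5.2). ∎

## 6. Subsets of the integer lattice

Put $w_r(x)=\log^+\big(r/(|x|+1)\big)$ for $x\in\mathbb R$. Any translate $Z$ of $\mathbb Z$ has total weight $\sum_{x\in Z}w_r(x)=2r+O(\log r)$.

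**Lemma 5.** *For each $\varepsilon\in(0,1)$ there is $C_\varepsilon\ge1$ such that the following holds for all large $r$. Let $0<a\le1$, and let $f$ be entire with $|f(z)|\le e^{\pi a|\operatorname{Im}z|}$ and $|f(0)|\ge e^{-\varepsilon r}$. Then in any translate $Z$ of $\mathbb Z$, the points with $|f(x)|\ge e^{-C_\varepsilon r}$ have total weight at least $2r(1-a-\varepsilon)$.*

*Proof.* Jensen's formula gives
$$\sum_{f(z)=0}\log^+(r/|z|)\le(2a+\varepsilon)r .$$
So the points of $Z$ at distance less than $\frac12$ from a zero have total weight at most $(2a+\varepsilon)r$. Let $Z'$ consist of the other points of $Z\cap[-r,r]$.

By Jensen's formula at radius $4r$, $f$ has $O(r)$ zeros $z_k$ in the disc $|z|<2r$. Divide $f$ by their Blaschke product for this disc. The quotient has no zeros, is bounded by $e^{2\pi r}$, and has modulus at least $e^{-r}$ at $0$. Harnack's inequality then gives, for real $|x|\le r$,
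$$0\le-\log|f(x)|\le O(r)+\sum_k\log\frac{3r}{|x-z_k|}.$$
On $Z'$ we have $|x-z_k|\ge\max(\frac12,|x-\operatorname{Re}z_k|)$, so each logarithm sums to $O(r)$ over $Z'$. Thus $\sum_{Z'}-\log|f|\le Cr^2$ with an absolute constant $C$.

Hence at most $\gamma r$ points of $Z'$ satisfy $|f|<e^{-C_\varepsilon r}$, where $\gamma=C/C_\varepsilon$. Their total weight is at most $\sum_{k\le\gamma r}\log(2r/k)\le\gamma r\log(2e/\gamma)$. This is less than $\varepsilon r/2$ when $C_\varepsilon$ is large. Subtracting both exceptional weights from $2r+O(\log r)$ proves the lemma. ∎

*Proof of Theorem C.* Suppose a closed box $K$ with sides $a_i'<a_i$ carries a ghost. By Proposition 3(a), it suffices to deduce that $D_*(\Lambda)\le1-\prod(1-a_i')$.

Multiplying $F_j$ by an exponential, assume $K$ is centred at $0$. By Phragmén–Lindelöf, $|F_j(\xi+ze_i)|\le e^{\pi a_i'|\operatorname{Im}z|}$ for real $\xi$. Fix $\varepsilon<\min(1-a_i')$ and define
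$$r_d=\frac{T_j}{2C_\varepsilon},\qquad r_i=\frac{\varepsilon r_{i+1}}{C_\varepsilon}\quad(i<d),\qquad W(x)=\prod_iw_{r_i}(x_i),\qquad \Pi=\prod_i2r_i .$$
We choose the coordinates of a point $x\in\mathbb Z^d-\xi_j$ one at a time, requiring at step $i$ that
$$|F_j(\xi_j+(x_1,\dots,x_i,0,\dots,0))|\ge e^{-C_\varepsilon r_i}.$$
Lemma 5 applies at the first step because $|F_j(\xi_j)|=1$, and at later steps because $C_\varepsilon r_{i-1}=\varepsilon r_i$. The points obtained have total $W$-weight at least $\Pi\prod(1-a_i'-\varepsilon)$. They satisfy $|F_j(\xi_j+x)|\ge e^{-T_j/2}$, so none of them lies in $\Lambda-\xi_j$. Hence
$$\sum_{x\in\Lambda-\xi_j}W(x)\le\Big(1-\prod_i(1-a_i'-\varepsilon)+o(1)\Big)\Pi .$$

On the other hand, $r_i=\beta_iT_j$ with fixed $\beta_i\le\frac12$. As $T_j\to\infty$, the continuous function $y\mapsto W(T_jy)$ increases to $\prod\log^+(\beta_i/|y_i|)$. So for large $j$ it is bounded below by a fixed step function, supported on finitely many disjoint closed cubes, with integral as close to $\prod2\beta_i$ as we wish. Under $y\mapsto\xi_j+T_jy$, each of these cubes becomes a large sequence. Thus the sum above is at least $(D_*(\Lambda)-o(1))\Pi$. Letting $\varepsilon\to0$ gives the required bound.

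For sharpness, take positive rationals $p_i/q<a_i$. The function
$$\prod_{i=1}^d\prod_{s=1}^{p_i}\sin\frac{\pi(\xi_i-s)}q$$
is the Fourier transform of a nonzero finite combination of Dirac masses, which can be translated into $U$. It vanishes on a periodic subset of $\mathbb Z^d$ of density $1-\prod(1-p_i/q)$. ∎

## 7. Random sets

**Necessity in Theorem D.** In case (1), $D_*(\Lambda)=D_*(\Lambda_0)$. In cases (2) and (3), the law of large numbers for the cubes $Q(2^je_1,2^j)$ gives $D_*(\Lambda)\le\theta$ for all classes. Theorem B(1) now gives the bounds on $|U|$. In case (3), the translates of $U$ must be disjoint because the Fourier transform of $\delta_x-\delta_{x+k}$ vanishes on $\mathbb Z^d$ for $k\in\mathbb Z^d$.

For sufficiency, note that every compact subset of $U$ lies in a finite union $K\subset U$ of closed dyadic cubes, and that $|K|<|U|$. There are countably many such sets $K$, so it is enough to exclude ghosts almost surely for one $K$ at a time. We use the following principle.

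**(BC)** *Attach to each integer cube of side $r$ an event whose probability is at most $e^{-\gamma r}$ for large $r$. Then almost surely, for every class, no large sequence consists of cubes whose events occur.*

Indeed, the probabilities are summable over the integer cubes $Q(\xi,r)$ with $\gamma r\ge(d+1)\log(2+|\xi|)$. So (BC) follows from the Borel–Cantelli lemma and (L1).

### 7.1. A dimension bound

Let $V$ be one of the spaces $\mathcal T(K',\ell)$, let $n=\dim V$, and let $0<\varepsilon<c$ and $r>0$. Say that $x$ is **$(V,\varepsilon)$-free** over a finite set $X$ if some $P\in V$ satisfies
$$\|P\|\le1,\qquad|P|\le e^{-cr}\text{ on }X,\qquad|P(x)|\ge e^{-\varepsilon r}.$$

**Lemma 6.** *In any sequence $x_1,\dots,x_m$ with $m\le r^{d+1}$, at most $\big(\frac c{c-\varepsilon}+o(1)\big)n$ terms are $(V,\varepsilon)$-free over their predecessors. Here $o(1)\to0$ as $r\to\infty$, uniformly in $V$ and in the sequence.*

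*Proof.* We use the standard telescoping of determinants under rank-one updates. Write $P(x)=e(x)^*a$, where $a\in\mathbb C^n$ is the coefficient vector and $|e(x)|^2=n$. By Parseval, $|a|\le\|P\|$. Put
$$M_k=e^{-2cr}I+\sum_{i\le k}e(x_i)e(x_i)^* .$$
By the Cauchy–Schwarz inequality, for every $a\ne0$,
$$\frac{\det M_k}{\det M_{k-1}}=1+e(x_k)^*M_{k-1}^{-1}e(x_k)\ge1+\frac{|P(x_k)|^2}{a^*M_{k-1}a}.$$
So each ratio is at least $1$, and it is at least $e^{2(c-\varepsilon)r}/m$ when $x_k$ is free. The arithmetic–geometric mean inequality for the eigenvalues of $M_m$ gives $\det M_m/\det M_0\le(1+me^{2cr})^n$. Take logarithms. ∎

### 7.2. Sufficiency in Theorem D(1) and D(2)

Fix $K$, a rational $D>|K|$, and $A>0$. Choose $\delta$, and then $\varepsilon<c/2$ with $c=\delta^2/5$, so small that
$$D_1+A\varepsilon<D,\qquad\text{where }D_1=(1+\delta)^d|K_\delta|\frac c{c-\varepsilon}.$$

**Claim.** *Let $Q$ be a cube of side $r$ and $m=\lceil Dr^d\rceil$. Let $x_1,\dots,x_m$ be independent random points of $Q$ whose densities $\phi_k$ satisfy $\sum\phi_k\le A$. For large $r$, the probability that $Q$ is bad for $\{x_1,\dots,x_m\}$ is at most $e^{-\gamma r^d}$, with a fixed $\gamma>0$.*

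Let $V=\mathcal T(K_\delta,(1+\delta)r)$. Let $Z_k$ be the set of points of $Q$ that are not $(V,\varepsilon)$-free over $\{x_1,\dots,x_k\}$. These sets increase with $k$. The sum
$$Y=\sum_{k=1}^m\Big(1_{Z_{k-1}}(x_k)-\int_{Z_{k-1}}\phi_k\Big)$$
is a martingale with increments bounded by $1$. By Lemma 6 and (2.3), we always have
$$\sum_k1_{Z_{k-1}}(x_k)\ge(D-D_1-o(1))r^d .$$
If $Q$ is bad, then (5.1) gives $|Z_m|\le\varepsilon r^d$, and hence $\sum_k\int_{Z_{k-1}}\phi_k\le A\varepsilon r^d$. In that case $Y\ge(D-D_1-A\varepsilon-o(1))r^d$. Azuma's inequality proves the claim.

In case (1), take $A=\sup_x\sum_{\lambda\in\Lambda_0}1_{B(\lambda,h)}(x)/|B(0,h)|$, which is finite by separation. Call $Q$ *rich* if it contains at least $m$ of the balls $B(\lambda,h)$. A cube that is bad for $\Lambda$ is bad for every subset of $\Lambda$. So by the claim and (BC), almost surely there is no large sequence of rich, bad integer cubes. If $D<D_*(\Lambda_0)$, all but finitely many cubes of any large sequence are rich. By Lemma 4, $K$ then carries no ghost. Letting $D$ range over the rationals covers every class with $|K|<D_*(\Lambda_0)$.

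In case (2), take $|K|<D<\theta$ and $A=D+1$. The set $\Lambda\cap Q$ is an initial segment of a sequence of independent uniform points of $Q$, and its length is Poisson with mean $\theta r^d$. The length is less than $m$ with probability at most $e^{-\gamma'r^d}$. The claim, (BC) and Lemma 4 again exclude ghosts.

Proposition 3(a) completes both cases. ∎

### 7.3. Sufficiency in Theorem D(3)

The preceding argument does not apply here, because a flat function can vanish on much of the lattice. Instead we combine Lemma 6 with symmetry and a sharp-threshold inequality. This follows the strategy by which Reed–Muller codes were shown to achieve capacity on erasure channels [KKM].

Let $K$ have disjoint integer translates and $|K|<\theta$. Choose $\delta$, $\varepsilon<c/2$ with $c=\delta^2/5$, and $\theta_1$ so that
$$D_1:=|K_{2\delta}|\frac c{c-\varepsilon}<\theta_1<\theta .$$
For odd $r$ let $\Omega=\mathbb Z^d\cap Q(0,r)$, a set of representatives of $(\mathbb Z/r\mathbb Z)^d$. Put $V=\mathcal T(K_\delta,r)$ and $V'=\mathcal T(K_{2\delta},r)$. Under $\mathbb P_s$, let $X$ contain each point of $\Omega\setminus\{0\}$ independently with probability $s$. Let $E$ be the decreasing event that $0$ is $(V,\varepsilon/2)$-free over $X$. We show that, for large $r$,
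$$\mathbb P_\theta(E)\le e^{-\gamma r}.\tag{7.1}$$
We may assume $E$ is nonempty. Let $\Delta(X)$ be the least number of points whose deletion puts $X$ in $E$.

*Step 1. There is $\gamma_0>0$ such that, if $\Delta(X)\le\gamma_0r$, then $0$ is $(V',\varepsilon)$-free over $X$.*

Let $P\in V$ be a witness for $E$ after the deletion. Let $\Sigma\subset\{1,\dots,(r-1)/2\}$ be the set of values $|x|_\infty$ of the deleted points, and let $k=\#\Sigma\le\gamma_0r$. Put
$$\mu(y)=\prod_{l\in\Sigma}\Big(\sin^2\frac{\pi y}r-\sin^2\frac{\pi l}r\Big).$$
Then $\|\mu\|\le1$, and the frequencies of $\mu$ lie in $r^{-1}\mathbb Z\cap[-\gamma_0,\gamma_0]$. For $\gamma_0\le 1$,
$$|\mu(0)|\ge(k!/r^k)^2\ge(\gamma_0/e)^{2\gamma_0r}.$$
Choose $\gamma_0\le\delta$ so small that $2d\gamma_0\log(e/\gamma_0)\le\varepsilon/2$. The function $P(\xi)\prod_i\mu(\xi_i)$ lies in $V'$ and vanishes at all the deleted points. It is the required witness.

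*Step 2. There is $\gamma_1>0$ with $\mathbb E_s\Delta\ge\gamma_1r$ for $s\ge\theta_1$ and large $r$.*

Let $q(s)$ be the $\mathbb P_s$-probability that $0$ is $(V',\varepsilon)$-free over $X$. Order the points of $\Omega$ by independent uniform arrival times in $[0,1]$. The space $V'$ is translation invariant and its elements are $r$-periodic. So a point arriving at time $s$ is free over its predecessors with probability $q(s)$. Taking expectations in Lemma 6 gives
$$\int_0^1q(s)\,ds\le D_1+o(1).$$
Since $q$ is nonincreasing, $q(s)\le(D_1+o(1))/\theta_1$ for $s\ge\theta_1$, and this is bounded away from $1$. By Step 1, $\mathbb E_s\Delta\ge\gamma_0r(1-q(s))$.

*Step 3. Proof of (7.1).*

We use an inequality of Grimmett and Piza [GP] and recall its proof. The function $\#X-\Delta(X)$ is increasing, $1_E$ is decreasing, and $\Delta=0$ on $E$. By Harris's inequality,
$$s(1-s)\frac d{ds}\mathbb P_s(E)=\operatorname{Cov}_s(1_E,\#X)\le\operatorname{Cov}_s(1_E,\Delta)=-\mathbb P_s(E)\,\mathbb E_s\Delta .$$
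Integrating over $[\theta_1,\theta]$ and using Step 2 gives (7.1).

*Step 4. Exclusion of ghosts.*

Take $\phi\in C_c^\infty$ equal to $1$ near $K$ and to $0$ near the other integer translates of $K$. If $\operatorname{supp}f\subset K$, then $f$ equals $\phi$ times its periodization. Hence every $F\in B_K$ satisfies
$$F(\xi)=\sum_{k\in\mathbb Z^d}F(k)\hat\phi(\xi-k).$$
Suppose $K$ carries a ghost. Since $\hat\phi$ decreases rapidly, there are $k_j\in\mathbb Z^d$ with $|k_j-\xi_j|$ bounded and $|F_j(k_j)|$ bounded away from $0$. Let $r_j$ be the largest odd integer not exceeding $T_j$. Apply Lemma 1(b) on $Q(k_j,r_j)$ and divide the resulting polynomial by $2$. For large $j$, this shows that the set $X=(\Lambda-k_j)\cap(\Omega\setminus\{0\})$ lies in $E$, with $r=r_j$.

The cubes $Q(k_j,r_j)$ form a large sequence. By (7.1) and (BC), almost surely this happens for no class. Proposition 3(a) completes the proof. ∎
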